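\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\dg}{^{\circ}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*)}

\title{Large 1-planar unit distance graphs\\ have fewer than $3n-3\sqrt{n}$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $u_1(n)$ be the largest number of edges in a graph on $n$ vertices that can be drawn with unit segments, each crossed at most once. The best upper bound so far was $3n-\sqrt n/100$. We prove that $u_1(n)\le 3n-3.034\sqrt n$ for all large $n$, and that $u_1(n)\le 3n-2.33\sqrt n$ for every $n$. A simple construction has $3n-\sqrt{11n}-O(1)$ edges, so the coefficient $3.034$ is within ten percent of the best possible.
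\end{abstract}

\section{Introduction}

A \emph{matchstick graph} is a graph whose edges are unit segments in the plane, no two of which cross. Hexagonal pieces of the triangular lattice give matchstick graphs with $n$ vertices and $u_0(n)=\lfloor 3n-\sqrt{12n-3}\rfloor$ edges. Harborth \cite{H74} showed that this is optimal if no two vertices are closer than $1$. Lavoll\'ee and Swanepoel \cite{LS22} proved his conjecture that it is optimal in general.

In a \emph{$1$-planar unit distance graph} the edges are still unit segments, but each of them may be crossed once. We write $u_1(n)$ for the largest number of edges of such a graph on $n$ vertices. With no restriction on the edges, one crossing per edge allows $4n-8$ edges \cite{PT97}. Geh\'er and T\'oth \cite{GT} found that for unit edges the leading term remains $3n$, by proving $u_1(n)\le 3n-\sqrt[4]{n}/15$. Geh\'er, P\'alv\"olgyi, Simon and T\'oth \cite{GPST} then determined the order of the second term: $u_1(n)\le 3n-\sqrt n/100$. In the other direction, \v{C}ervenkov\'a and Kratochv\'il \cite{CK25} showed that $u_1(n)\ge u_0(n)+\Omega(\sqrt[4]{n})$. These results leave the coefficient of $\sqrt n$ anywhere between $0.01$ and $\sqrt{12}=3.464\ldots$ Our main result rules out most of this range.

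\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item For every $n$, we have $u_1(n)\le 3n-\sqrt{\sqrt3\,\pi n}<3n-2.33\sqrt n$.
\item As $n\to\infty$, we have $u_1(n)\le 3n-(\kappa-o(1))\sqrt n$, where
$$\kappa=\Bigl(\sqrt3\,\pi+\sqrt{8/3}+2\sqrt3\arcsin(1/\sqrt3)\Bigr)^{1/2}=3.0342\ldots$$
\end{enumerate}
\end{theorem}

For comparison, we include a short construction which shows that $\kappa$ cannot be replaced by any number above $\sqrt{11}=3.3166\ldots$

\begin{theorem}\label{lower}
For every $n$, we have $u_1(n)\ge 3n-\sqrt{11n}-12$.
\end{theorem}

We expect that $\sqrt{11}$ is the true coefficient, but we have not been able to prove this.

Our proof starts as in \cite{GPST}. We count cells as in the Density Formula \cite{KKKRSU}, and find that almost every crossing lies on a unit equilateral triangle. The isoperimetric inequality is then applied, as in \cite{LS21, GT, GPST}. Exact bookkeeping gives part (i). Part (ii) needs two more steps. The crossings line up in straight chains, which are relatives of the rhombus chains of \cite{GT}. We show that almost every long chain costs the graph one edge, in addition to the edges lost along the boundary. Then we prove an isoperimetric inequality for a convex region partly covered by planks, using an idea of Bang \cite{B51}.

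\smallskip

\noindent{\bf Paper outline.}
Section~\ref{cells} contains the cell count and the proof of Theorem~\ref{main}~(i). Chains are studied in Section~\ref{chains}. Section~\ref{planks} deals with planks and completes the proof of Theorem~\ref{main}~(ii). Theorem~\ref{lower} is proved in Section~\ref{construction}, and Section~\ref{open} discusses the remaining gap.

\section{Cells and crossings}\label{cells}

As usual, no edge passes through a vertex other than its endpoints. We treat points as complex numbers, write $|\cdot|$ for length and for area, and put $h=\sqrt3/2$.

Theorem~\ref{main} is trivial for $n\le2$. Fix a $1$-planar unit distance drawing with $n\ge3$ vertices and $u_1(n)=3n-D$ edges. The drawing is a connected set. Otherwise we could translate a component so that a leftmost vertex of it is one unit to the right of a rightmost vertex of the rest, and add an edge. Let $K$ be the convex hull of the drawing, $A$ its area and $P$ its perimeter.

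The edges divide the plane into \emph{cells}. Let $v(\Phi)$ be the number of vertices on the boundary walk of the cell $\Phi$, counted with multiplicity. No two crossings are consecutive on this walk. So a bounded cell with $v(\Phi)<3$ is a triangle with one crossing or a quadrilateral with two opposite crossings.

If the edges $ac$ and $bd$ cross at $x$, then the sides of the convex quadrilateral $abcd$ are the \emph{sides} of $x$. We classify the side $ab$ by the cell that contains the angle $axb$.
\begin{itemize}
\item If this cell is the triangle $axb$, then $ab$ is \emph{closed}. In this case it is an uncrossed edge.
\item If it is a bounded quadrilateral $axbx'$, where $x'$ is a crossing, then $ab$ is \emph{shared} by $x$ and $x'$. The angles at $x$ and $x'$ are convex, so $ab$ runs inside the cell and separates $x$ from $x'$.
\item Otherwise $ab$ is \emph{free}. A free side is \emph{outer} if the cell is unbounded.
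\end{itemize}
Shared and free sides are called \emph{open}.

\begin{claim}\label{shapes}
\mbox{}
\begin{enumerate}
\item Two opposite sides of a crossing have total length less than $2$. Two adjacent sides have total length less than $3$.
\item Every crossing has at least two open sides. If it has exactly two, then up to isometry its quadrilateral is
$$a=0,\quad b=1,\quad c=e^{i\theta},\quad d=e^{i60\dg},\qquad 0<\theta<60\dg,$$
where $ab$ and $ad$ are closed. Its open sides are shorter than $1$.
\item If it has exactly three, then up to isometry its quadrilateral is
$$p=0,\quad q=1-e^{-i\beta},\quad r=e^{i\alpha},\quad s=1,$$
where $ps$ is closed, $\alpha,\beta>0$, $2\alpha+\beta<180\dg$ and $\alpha+2\beta<180\dg$. We have $|pq|=2\sin(\beta/2)<\sqrt2$, $|rs|=2\sin(\alpha/2)<\sqrt2$ and $|qr|<1$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) follows from the triangle inequality. Hence two closed sides cannot be opposite. If $ab$ and $ad$ are closed, then $abd$ is a unit equilateral triangle, which gives (ii). In (iii), $ps$ is the longest side of the triangle $pxs$, so its angle $180\dg-\alpha-\beta$ at $x$ exceeds both $\alpha$ and $\beta$. The argument of $q$ is $90\dg-\beta/2>\alpha$, therefore
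\begin{equation}\label{monotone}
|q-e^{i\phi}|\ \text{ is strictly decreasing for }\ 0\le\phi\le 90\dg-\beta/2.
\end{equation}
In particular, $|qr|<|qs|=1$.
\end{proof}

A crossing as in (ii) is \emph{regular}. It has \emph{apex} $a$, \emph{tip} $c$, \emph{base} $bd$ and \emph{spike} $ac$. The other crossings are \emph{nodes}, namely \emph{$3$-nodes} and \emph{$4$-nodes}, according to the number of open sides. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\begin{scope}[yshift=-0.4cm]
\draw (0,0) node[below]{$a$}--(1,0) node[below]{$b$}--(60:1) node[above]{$d$}--cycle;
\draw (0,0)--(28:1) node[right]{$c$};
\draw[dotted,thick] (1,0)--(28:1)--(60:1);
\end{scope}
\begin{scope}[xshift=2cm,yshift=-0.4cm]
\draw (0.181,0.574) node[above]{$q$}--(1,0) node[below]{$s$}--(0,0) node[below]{$p$}--(40:1) node[above]{$r$};
\draw[dotted,thick] (0,0)--(0.181,0.574)--(40:1)--(1,0);
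\end{scope}
\begin{scope}[xshift=4cm]
\foreach \j in {0,1,2}{
\draw (\j,0)--++(1,0)--++(240:1)--cycle;
\draw (\j+0.5,-0.866)--++(0,1);
\draw (\j+0.5,0.134)--++(1,0)--++(120:1)--cycle;
\draw (\j+1,0)--++(0,1);}
\end{scope}
\end{tikzpicture}
\caption{A regular crossing and a $3$-node, with their open sides dotted, and a strip of length $6$.}
\label{fig}
\end{figure}

Let $x_j$ be the number of crossings with $j$ open sides, and $f$ the number of free sides. Let $v_0\ge3$ be the value of $v$ for the unbounded cell, and let $g$ be the sum of $v(\Phi)-3$ over the bounded cells with $v(\Phi)\ge3$. Put
$$\sigma=g+x_3/2+x_4+f/2.$$
The \emph{excess} of an outer side of length $l$ is $\max\{l-1,0\}$. The excess of a crossing is the total excess of its outer sides. By Claim~\ref{shapes}, this is $0$ for a regular crossing, less than $1/2$ for a $3$-node, and less than $1$ for a $4$-node. Let $E$ be the total excess.

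\begin{claim}\label{count}
We have
\begin{align}
&D=3+v_0+\sigma,\qquad P\le v_0+E,\qquad E\le 2\sigma/3,\label{deficit}\\
&n\le A/h+x_2/2+(D+3\sigma)/2,\qquad x_2/2\le A/h.\label{vertices}
\end{align}
\end{claim}

\begin{proof}
Let $X=x_2+x_3+x_4$. By Euler's formula there are $N=2n+X+2-D$ cells. The number of cells with $v(\Phi)=2$ is
$$N_2=(2x_2+x_3)+(2x_2+3x_3+4x_4-f)/2=3X-\sigma+g.$$
The sum of $v(\Phi)-3$ over all cells equals $2(3n-D)-3N=D-3X-6$. It also equals $v_0-3+g-N_2$. This gives $D=3+v_0+\sigma$.

The vertices along the unbounded cell form a closed polygon with $v_0$ sides, each of which is an edge or an outer side. This polygon visits all corners of $K$, so $P\le v_0+E$. A $3$-node together with one outer side contributes $1$ to $\sigma$, and a $4$-node together with one outer side contributes $3/2$. Hence $E\le2\sigma/3$.

Let $t$ be the number of cells that are unit equilateral triangles. Any other bounded cell with $v(\Phi)\ge3$ contributes to $g$ or to $f$. So $N\le 1+t+g+f+N_2$, and
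$$2n\le D+t+2x_2+g+3x_3/2+x_4+f/2\le D+t+2x_2+3\sigma.$$
These $t$ cells and the triangles $abd$ of the regular crossings do not overlap, and each has area $h/2$. Thus $t+x_2\le 2A/h$, and \eqref{vertices} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main} (i).]
By \eqref{deficit}, $P\le D-3-\sigma/3$ and $0\le\sigma\le D-6$. Using \eqref{vertices}, the isoperimetric inequality $4\pi A\le P^2$, and $\sqrt3\,\pi<11/2$, we get
$$\sqrt3\,\pi n\le (D-3-\sigma/3)^2+\tfrac{11}{4}(D+3\sigma).$$
The right side is convex in $\sigma$. At $\sigma=0$ it is $D^2-\frac{13}4D+9<D^2$. At $\sigma=D-6$ it is $D^2-\bigl(\frac59D^2-\frac{29}3D+\frac{97}2\bigr)<D^2$, as the quadratic in parentheses has no real root. Therefore $D^2>\sqrt3\,\pi n$.
\end{proof}

\section{Chains of crossings}\label{chains}

From now on $n$ is large. Since $u_1(n)\ge u_0(n)$, the numbers $D$, $P$, $v_0$ and $\sigma$ are $O(\sqrt n)$. All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

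\begin{claim}\label{reflection}
Suppose that a regular crossing shares both of its open sides with regular crossings. Then each of these neighbors is its reflection in the midpoint of the common side.
\end{claim}

\begin{proof}
Use the coordinates of Claim~\ref{shapes}~(ii). The apex of a regular crossing is joined by edges to both ends of each open side. So the neighbors across $bc$ and $cd$ have apexes $a'=c+1$ and $a''=c+e^{i60\dg}$. If the first neighbor has tip $b$, then it is the required reflection. Otherwise its tip is $c$, and one of its closed sides leaves $a'$ in direction $120\dg+\theta$. This unit segment starts into the equilateral triangle $ca'a''$, so it crosses the edge $ca''$, which is impossible. The second neighbor is treated symmetrically.
\end{proof}

A \emph{chain} of \emph{length} $m\ge0$ is a maximal sequence of $m+1$ open sides in which any two consecutive ones are the open sides of a regular crossing. A chain of length at least $3$ is a \emph{strip}. By Claim~\ref{reflection}, moving two steps along a strip translates a crossing by its base vector. In particular, no chain closes up into a cycle. Each of the two ends of a chain is at a node or is a free side. So there are $(3x_3+4x_4+f)/2=O(\sqrt n)$ chains.

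The bases of a strip form two parallel segments, its \emph{rows}. Each spike joins a vertex of one row to an apex at distance $h$ beyond the other row, and makes an angle greater than $60\dg$ with the rows.

\begin{claim}\label{rows}
Let $I$ and $J$ be rows of two different strips of length at least $10$.
\begin{enumerate}
\item If $I$ and $J$ run in the same direction from their endpoints $y$ and $z$, then $|yz|\ge h$.
\item For every $\eps>0$ there is an $M=M(\eps)\ge2$ with the following property. If a piece of length $M$ is removed from both ends of $I$ and $J$, then what remains of them is at distance at least $h-\eps$.
\end{enumerate}
\end{claim}

\begin{proof}
A base is crossed only by its spike, and at an inner vertex of a row the only edge on one side of the row is a spike. So $I$ and $J$ do not cross. Over any subsegment of $I$ of length $2$, and on either side of it, some spike extends from $I$ to distance at least $h$. The row $J$ cannot pass through this spike. Hence any part of $J$ whose orthogonal projection is such a subsegment has a point at distance at least $h$ from $I$. This gives (i). If (ii) fails, then the two rows, which do not cross, make an angle $O(1/M)$. For large $M$ this contradicts the same statement.
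\end{proof}

We now examine how strips meet at a node. A strip \emph{leaves} a node \emph{through} the side $bc$ if its first crossing shares $bc$ with the node. Label this crossing as in Claim~\ref{shapes}~(ii), so $|bc|=2\sin(\theta/2)<1$. We call $c$ the \emph{tip} and $d-b$ the \emph{direction} of the strip. The rows start from $b$ and $c$ in this direction. Measuring angles from the side $bc$, away from the node, we read off two facts from the coordinates.
\begin{itemize}
\item[(S1)] The direction of the strip is that of $c-b$, turned by $30\dg-\theta/2$.
\item[(S2)] At $b$, the first uncrossed edge comes at angle $90\dg-\theta/2$. At $c$, it comes at angle $210\dg+\theta/2$. (These are $ba$ and the closed side $ca''$ of the second crossing.) Both angles exceed $60\dg$.
\end{itemize}

\begin{claim}\label{tip}
Suppose that a strip leaves a node with quadrilateral $pqrs$ through $pq$, with tip $q$, and that $|qr|<1$. Then no strip leaves through $qr$, and no strip leaves through $rs$ with tip $r$. Consequently, at most two strips leave any node.
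\end{claim}

\begin{proof}
Let $u=|pq|=2\sin(\theta/2)$ and $w=|qr|$. Since $|pr|=1$ and $u^2(1-w)<1-w^2$, we have
$$\cos\angle pqr=\frac{u^2+w^2-1}{2uw}<\frac u2,$$
that is, $\angle pqr>90\dg-\theta/2$. Consider the uncrossed edge at $q$ given by (S2). Turning from $qr$ through the node and the strip, we reach it after more than $300\dg$. It cannot point into the closed triangle $pqr$, because all points of the edge $pr$ are closer than $1$ to $q$. So it lies outside the quadrilateral and makes an angle less than $60\dg$ with $qr$. By (S2), no strip leaves through $qr$.

If a strip leaves through $rs$ with tip $r$, then there is a similar edge at $r$. The lines of these two edges form a triangle with $qr$ in which $qr$ is the longest side. So the two edges cross, a contradiction.

Finally, three strips would use three consecutive sides, and the tip of the middle one would violate the first statement.
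\end{proof}

Suppose that two strips leave a $3$-node. Order them so that, counterclockwise around the node, the first is followed by the second and then by the third open side. The \emph{opening} of the node is the counterclockwise angle from the direction of the first strip to that of the second.

\begin{claim}\label{three}
Consider a $3$-node in the position of Claim~\ref{shapes}~(iii).
\begin{enumerate}
\item A strip through $pq$ has direction $240\dg$ if its tip is $p$, and $120\dg-\beta$ if its tip is $q$. A strip through $rs$ has direction $300\dg$ if its tip is $s$, and $60\dg+\alpha$ if its tip is $r$.
\item Let $\beta<60\dg$. A strip through $qr$ with tip $r$ has direction $\delta\in(-60\dg,120\dg)$, and $60\dg-\delta$ has the same sign as $60\dg-\alpha$.
\item If two strips leave the node, then its opening $\omega$ satisfies $60\dg\le\omega<300\dg$. If $60\dg<\omega\le180\dg$, then, up to reflection, the strips leave through $pq$ and $qr$ with tips $p$ and $r$, and $\alpha\ge60\dg$.
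\end{enumerate}
\end{claim}

\begin{proof}
The vectors $q-p$ and $r-s$ have directions $90\dg-\beta/2$ and $90\dg+\alpha/2$, so (i) follows from (S1).

For (ii), write $|qr|=2\sin(\gamma/2)$ and $\mu=180\dg-\angle pqr$. The vector $r-q$ has direction $90\dg-\beta/2-\mu$, so (S1) gives
$$\delta=120\dg-\mu-(\beta+\gamma)/2.$$
As $\beta,\gamma<60\dg$ and $\mu<120\dg$, this lies in the stated interval. We have $|q-e^{i60\dg}|=2\sin((60\dg-\beta)/2)$. Hence, by \eqref{monotone}, $\beta+\gamma-60\dg$ has the sign of $60\dg-\alpha$. For fixed $|pq|$ and $|qr|$, the distance $|pr|$ is a decreasing function of $\mu$. At $\mu=(\beta+\gamma)/2$ the three points lie on a unit circle and this distance is $2\sin((\beta+\gamma)/2)$. Since in fact $|pr|=1$, the difference $\mu-(\beta+\gamma)/2$ has the sign of $\beta+\gamma-60\dg$. The sum of these two differences is $60\dg-\delta$, which proves (ii).

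For (iii), Claim~\ref{tip} leaves three cases, up to reflection. If the strips use $pq$ and $rs$ with tips $p$ and $s$, then $\omega=60\dg$. If they use $pq$ and $rs$ with tips $p$ and $r$, then $\omega=180\dg+\alpha$. If they use $pq$ and $qr$ with tips $p$ and $r$, then $\omega=240\dg-\delta$, and we apply (ii).
\end{proof}

The next lemma is the main step towards Theorem~\ref{main}~(ii). A chain with two free ends contributes $1$ to $\sigma$, but a node can terminate chains more cheaply. We show that long chains can rarely profit from this.

\begin{lemma}\label{long}
For every sufficiently small $\eps>0$ and every $n\ge n_0(\eps)$, there is an $\ell$ with $10\le\ell\le\eps\sqrt n$ such that the number $k$ of chains of length at least $\ell$ satisfies
$$P+k\le D+O(\eps\sqrt n).$$
\end{lemma}

\begin{proof}
Call a chain \emph{long} if its length is at least $\ell$, \emph{short} if its length is at most $\eps^4\ell$, and \emph{medium} otherwise. By the pigeonhole principle we can choose $\ell=\eps^{4j+1}\sqrt n$, with $0\le j\le1/\eps$, so that there are $O(\eps\sqrt n)$ medium chains. Note that $\sqrt n/\ell$ is bounded in terms of $\eps$.

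Consider the multigraph whose vertices are the nodes and whose edges are the short chains with both ends at nodes. Its components are called \emph{clusters}. All other chain ends at the nodes of a cluster are its \emph{legs}. In particular, an outer side of a node is a short leg, which we call an \emph{outer leg}. Define the \emph{balance} of a node with $j$ open sides as
$$\tfrac12(j-2)+\tfrac12\,\#\{\text{its short or medium legs}\}-\tfrac12\,\#\{\text{its long legs}\}-(\text{its excess}).$$
The balance of a cluster is the sum over its nodes. Every short leg ends in a free side. Each of the $2k$ ends of the long chains is a long leg or a free side. All these free sides are distinct, so by \eqref{deficit} the total balance is at most
$$\sigma-k-E+O(\eps\sqrt n)\le D-P-k+O(\eps\sqrt n).$$
Call a cluster \emph{bad} if its balance is negative.

\begin{claim}\label{bad}
A bad cluster has balance at least $-1$. It is a tree, each of its legs is long or outer, and its long legs have at least two different directions.
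\end{claim}

\begin{proof}
Suppose that a cluster has $m$ nodes and $m-1+c$ edges. Summing over the nodes, its balance is
$$c-1+\#\{\text{short or medium legs}\}-(\text{total excess}).$$
Only outer legs have excess, and each has less than $1$. This proves everything except the last statement.

Suppose that all long legs have the same direction. We show that every node has nonnegative balance. A $3$-node has at most one long leg by Claim~\ref{three}~(iii), and any excess is covered by the $1/2$ from an outer leg. A $4$-node with at most one long leg keeps at least $1/2$, which together with an outer leg covers its excess. If a $4$-node has two long legs, then by Claim~\ref{rows}~(i) they use opposite sides, and the other two sides have length at least $h$. These sides are then shorter than $2-h$, so each has excess less than $1/2$.
\end{proof}

It remains to show that there are $O(\eps\sqrt n)$ bad clusters. This is clear for those with more than $1/\eps$ nodes, so we discard them. The others have diameter $O(\eps^3\ell)$.

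\begin{claim}\label{near}
Only $O(\eps\sqrt n)$ of these clusters have two long legs whose directions differ by a positive angle of less than $\eps$ radians.
\end{claim}

\begin{proof}
A \emph{tile} is a cell that is a unit equilateral triangle, or the quadrilateral of a crossing as in Claim~\ref{reflection}. Tiles do not overlap. Each contains a triangle formed by three edges, whose direction modulo $60\dg$ is the \emph{orientation} of the tile. Tiles with a common side have the same orientation. A \emph{border} is a side that belongs to exactly one tile. Every border is a side of a node, or a side of the first or last crossing of a chain, or one of at most $v_0+4g+3f$ edges around the cells with $v(\Phi)\ge3$ that are not tiles. So there are $O(\sqrt n)$ borders.

Let $I$ and $J$ be rows of two legs as in the claim, and let $w=\eps\ell$. Each point of $I$ at distance between $\ell/8$ and $3\ell/8$ from its start can be joined to $J$ by a segment perpendicular to $I$, of length at most $w$. The tiles of the two legs have different orientations. So every such segment that avoids the vertices meets a border. Borders have length at most $1$. Therefore $\Omega(\ell)$ bases in $I$ have $\Omega(w)$ borders each within distance $2w$.

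On the other hand, only $O(w^2)$ bases lie within distance $2w$ of a given border, since their triangles do not overlap. Hence the number of strips that can play the role of the first leg is $O(\sqrt n\,w^2/(\ell w))=O(\eps\sqrt n)$. Each strip is a leg at most twice.
\end{proof}

Discard these clusters too. Divide the plane into squares of side $\eps^3\ell$, and the circle of directions into $O(\eps^{-2})$ intervals of length at most $\eps^2$. Choose a node in each remaining bad cluster. The \emph{type} of the cluster consists of the square containing this node and the set of intervals containing the directions of its long legs. The drawing has diameter $O(\sqrt n)$, so the number of types is bounded in terms of $\eps$.

Fix a type, and let $B$ be the disc of radius $\ell/3$ around the center of its square. Join any two crossings that share a side by a curve inside their common cell. Along these curves, follow each cluster of the given type and its long legs until they first reach the boundary of $B$. We get pairwise disjoint trees in $B$. Seen from the center, each leg ends within angle $O(\eps^3)$ of its direction.

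If one of these clusters has long legs in three directions, then all the trees reach the same three disjoint arcs of the circle. Two disjoint trees in a disc cannot both do this, so there is only one cluster of this type.

Otherwise, every cluster of this type has exactly two directions, and all long legs end in the same two disjoint arcs. Suppose that $m$ of the clusters have an outer leg. In each of their trees choose a path between the two arcs. These paths cut $B$ into $m+1$ regions, each adjacent to at most two paths. Take a closed curve of length $O(\sqrt n)$ in the unbounded cell that closely follows its boundary. It avoids the trees, passes next to each of the $m$ clusters, and leaves $B$. So at least $m/2$ regions contain a piece of it of length at least $\ell/4$. Thus $m=O(\sqrt n/\ell)$, which is bounded in terms of $\eps$.

Any bad cluster not yet counted has only long legs, in exactly two directions. Since its tree is drawn in $B$, the legs of each direction are consecutive in the cyclic order around the tree. The following claim therefore finishes the proof.

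\begin{claim}\label{none}
There is no such cluster.
\end{claim}

\begin{proof}
By Claim~\ref{tip}, no node has three legs. So the cluster has at least two nodes, and each leaf of it is a $3$-node with two legs. These two legs are consecutive, and they have different directions by Claim~\ref{three}~(iii). But the direction changes only twice around the tree. It follows that the cluster is a path, that the openings of its two end nodes add up to $360\dg$, and that
\begin{equation}\label{same}
\text{consecutive legs have the same direction unless they belong to the same end node.}
\end{equation}
Both openings are less than $300\dg$, so the smaller one lies in $(60\dg,180\dg]$. By Claim~\ref{three}, we may assume that this end node has a leg through $pq$ in direction $240\dg$ and a leg through $qr$ in direction $\delta$, and that $\alpha\ge60\dg$. Then $|rs|\ge1$, so $rs$ is not an open side of a regular crossing. It is therefore shared with the next node $y$ of the path. If $|rs|=1$, we could add the edge $rs$, contrary to the choice of the drawing. Hence $\alpha>60\dg$ and $60\dg<\delta<120\dg$.

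List the other open sides of $y$ in order from $r$ to $s$. By \eqref{same}, a leg through the first of them has direction $\delta$, and a leg through the last has direction $240\dg$. By Claim~\ref{rows}~(i), no leg of $y$ uses a side that contains $r$.

If $y$ is a $4$-node, then it is an inner node of the path and has two legs. They must use the two sides that do not contain $r$. These sides have a common vertex, which contradicts \eqref{same} and Claim~\ref{rows}~(i).

So $y$ is a $3$-node, and it has a leg. As $|rs|>1$, the side $rs$ is adjacent to the closed side of $y$. Thus the quadrilateral of $y$ is obtained from a quadrilateral $pq'rs$ as in Claim~\ref{shapes}~(iii), with the same $\alpha$ and some $\beta'<180\dg-2\alpha<60\dg$, by a reflection in the line $rs$ or in the midpoint of $rs$.

Consider the reflection in the line. It maps direction $\phi$ to $180\dg+\alpha-\phi$. The first side contains $r$, so it has no leg. The last side is the image of $pq'$. By Claim~\ref{three}~(i), a leg through it has direction $\alpha-60\dg$ or $60\dg+\alpha+\beta'$. Both lie in $(0\dg,180\dg)$, so neither is $240\dg$.

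Consider the reflection in the midpoint. The first side is the image of $pq'$. A leg through it has direction $60\dg$ or $300\dg-\beta'$, and neither is $\delta$. The last side is the image of $q'r$. If the tip of a leg through it is the image of $r$, then its direction lies in $(240\dg,300\dg)$ by Claim~\ref{three}~(ii). Otherwise its direction is within $30\dg$ of that of $r-q'$, by (S1). This vector is a positive combination of the diagonals $r-p$ and $s-q'$, so its direction is between $-\beta'$ and $\alpha$. In neither case is the direction of the leg $240\dg$. So $y$ has no leg, a contradiction.
\end{proof}

This completes the proof of Lemma~\ref{long}.
\end{proof}

\section{Convex regions and planks}\label{planks}

A \emph{plank} is the region between two parallel lines. We need some standard facts about mixed areas, see \cite{G96}. For $2\pi$-periodic Lipschitz functions put
$$V(\varphi,\psi)=\frac12\int_0^{2\pi}(\varphi\psi-\varphi'\psi').$$
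Let $C$ be a convex polygon with support function $\varphi_C$, side lengths $l_j$ and outer unit normals $\nu_j$. Then its perimeter is $\int\varphi_C$, and $2V(\psi,\varphi_C)=\sum_jl_j\psi(\nu_j)$. In particular, $V(\varphi_C,\varphi_C)=|C|$. Wirtinger's inequality says that $4\pi V(\psi,\psi)\le(\int\psi)^2$ for every $\psi$.

\begin{lemma}\label{plank}
Let $K$ be a convex polygon of area $A$ and perimeter $P$. Let $U\subset K$ be a measurable set covered by finitely many planks of total width $W$. Then
$$A+|U|\le\frac{(hP+W)^2}{\kappa^2h}.$$
\end{lemma}

\begin{proof}
Write the planks as $\{z:|\langle z,w_j\rangle-m_j|\le|w_j|^2\}$, so that $W=2\sum|w_j|$. Let $Z$ be the Minkowski sum of the segments $[-w_j,w_j]$, and let $C=\{z:z+Z\subset K\}$.

We first show that $|U|\le A-|C|$. This is Bang's argument \cite{B51}; see \cite{Be, BP} for its use in partial coverings. For $z\in C$ choose signs $\epsilon_j=\pm1$ that maximize $|z+\sum\epsilon_jw_j|^2-2\sum\epsilon_jm_j$, breaking ties by a fixed order. Put $T(z)=z+\sum\epsilon_jw_j\in K$. Changing one sign does not increase the expression, so
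$$\epsilon_j(\langle T(z),w_j\rangle-m_j)\ge|w_j|^2\qquad\text{for all }j.$$
Thus $T(z)$ is not inside any plank, and it determines the signs. So $T$ is an injective piecewise translation, and $|U|\le A-|C|$.

It is now enough to bound $2A-|C|$. We may assume that $C$ has interior points. Otherwise, replace $Z$ by $tZ$ and $W$ by $tW$, and let $t$ increase to the first value at which the interior disappears.

Each side of the polygon $C$ lies on a line $\langle z,\nu\rangle=\varphi_K(\nu)-\sum_j|\langle w_j,\nu\rangle|$, where $\nu$ is its outer normal. Therefore $2V(\varphi_K,\varphi_C)-2|C|$ is the sum over $j$ of $2|w_j|$ times the length of the projection of $C$ along $w_j$. If $d$ is the diameter of $C$, we get
$$2V(\varphi_K,\varphi_C)\le2|C|+dW.$$
For $\tau>0$, let $A'$, $P'$ and $\lambda=\tau d$ be the area, perimeter and diameter of $\tau C$. Choose $\tau$ so that $P-P'/2=\pi h\lambda$, and put $\psi=\varphi_K-\tau\varphi_C/2$. Since $2\tau|C|\le|C|+A'$, we have
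$$2V(\psi,\psi)=2A-2\tau V(\varphi_K,\varphi_C)+A'/2\ge2A-|C|-\lambda W-A'/2.$$
As $\int\psi=\pi h\lambda$, Wirtinger's inequality gives
\begin{equation}\label{wirt}
2A-|C|\le\pi h^2\lambda^2/2+\lambda W+A'/2.
\end{equation}

Place a diameter of $\tau C$ on the interval $[-\lambda/2,\lambda/2]$. The upper boundary is then the graph of a function $F\ge0$ that vanishes at both ends. By the Cauchy--Schwarz inequality,
$$h\lambda\sqrt{1+F'(t)^2}\ge\sqrt{h^2\lambda^2-t^2}-tF'(t).$$
Integrate this, using $-\int tF'=\int F$, and add the same inequality for the lower boundary. We obtain $h\lambda P'\ge A'+c_0\lambda^2$, where
$$c_0=\int_{-1/2}^{1/2}\sqrt{3-4t^2}\,dt=\frac{\sqrt2+3\arcsin(1/\sqrt3)}2.$$
Hence $A'/2\le h\lambda(P-\pi h\lambda)-c_0\lambda^2/2$. Since $2(\pi h^2+c_0)=\kappa^2h$, inequality \eqref{wirt} becomes
\[2A-|C|\le\lambda(hP+W)-\frac{\kappa^2h}4\lambda^2\le\frac{(hP+W)^2}{\kappa^2h}.\qedhere\]
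\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main} (ii).]
Fix a small $\eps>0$, let $n$ be large, and take $\ell$ and $k$ from Lemma~\ref{long}. The chains shorter than $\ell$ contain $O(\ell\sqrt n)=O(\eps n)$ regular crossings. In each of the other $k$ chains choose a row, and remove a piece of length $M(\eps)$ from both of its ends. The remaining segments have total length at least $x_2/2-O(\eps n)$.

Around each segment draw the rectangle of width $h-\eps$ that has the segment as its midline. These rectangles lie in $K$, since a row has apexes at distance at least $h$ on both sides. By Claim~\ref{rows}~(ii) they do not overlap. So their union $U$ has area at least $hx_2/2-O(\eps n)$, and it is covered by planks of total width at most $hk$. Now \eqref{vertices}, Lemma~\ref{plank} and Lemma~\ref{long} give
$$n\le\frac{A+|U|}h+O(\eps n)\le\frac{(P+k)^2}{\kappa^2}+O(\eps n)\le\frac{D^2}{\kappa^2}+O(\eps n).$$
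As $\eps$ can be arbitrarily small, $D\ge(\kappa-o(1))\sqrt n$.
\end{proof}

\section{A construction}\label{construction}

We stack rows of triangles joined by parallel edges, and add two pieces of the triangular lattice. As far as we know, the idea of using such drawings to beat matchstick graphs is due to \v{C}ervenkov\'a and Kratochv\'il \cite{CK25}.

\begin{proof}[\bf Proof of Theorem~\ref{lower}.]
Let $m\ge1$. For $0\le j\le6m-2$, put $z_j=(j/2,h)$ if $j$ is even and $z_j=(j/2,0)$ if $j$ is odd. Join $z_j$ to $z_{j+1}$ and $z_{j+2}$ whenever these exist. Translate this graph by $(0,t)$ for $t=0,\dots,m$, and join corresponding vertices of consecutive copies. The only crossings are between a vertical and a horizontal edge, and no edge is crossed twice.

Above the top copy, continue the triangular lattice with lines of $3m-1,\dots,2m$ vertices. Below the bottom copy, add lines of $3m-2,\dots,2m$ vertices in the same way. The resulting drawing has $11m^2+m$ vertices.

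Consider the quantity $3\cdot\#\text{vertices}-\#\text{edges}$. For the first copy it is $6m+2$. Each of the other $m$ copies increases it by $3$, and each of the $2m-1$ added lines increases it by $1$. So its final value is $11m+1$.

Given $n$, take the least $m\ge1$ with $11m^2+m\ge n$. Delete vertices until $n$ remain: first the added lines, starting from the outermost, then the copies, starting from the top, always from left to right. Each vertex has degree at most $3$ when it is deleted, so $u_1(n)\ge3n-11m-1$. Finally, $n>11(m-1)^2$ gives $11m+1<\sqrt{11n}+12$.
\end{proof}

\section{Open questions}\label{open}

For large $n$, we have shown that $(3n-u_1(n))/\sqrt n$ lies between $3.034$ and $3.317$. We do not know whether this ratio converges.

\begin{problem}
Is it true that $u_1(n)=3n-(\sqrt{11}+o(1))\sqrt n$?
\end{problem}

Our upper bound measures the boundary only by its Euclidean length, so it allows rounded shapes. A boundary built from lattice edges and ends of strips has few directions, and rounding it off ought to cost further edges. To close the gap, one would need a sharp lower bound for this cost, valid also when the boundary layer contains nodes and rotated pieces of the lattice.

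The drawings with $11m^2+m$ vertices in Section~\ref{construction} have no nodes, and all their strips are parallel. This suggests a structural question.

\begin{problem}
For every large $n$, is there a drawing with $u_1(n)$ edges in which all crossings are regular and all bases are parallel?
\end{problem}

\end{document}
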